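# The number of realisations of a random minimally rigid graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential growth rate of the complex realisation number of almost every minimally rigid graph, in every dimension $d\ge2$. If a minimally $d$-rigid graph on $n$ labelled vertices is chosen uniformly at random and its $(d+1)$-core has $t$ vertices, then asymptotically almost surely it has $2^{n-t}(\theta_d+o(1))^t$ realisations. The constant $\theta_d>2$ is given by the entropy of orientations of the core, and the multihomogeneous Bézout bound for the core is correct up to a subexponential factor. We obtain the same rate for the core of the Erdős–Rényi process when it has just enough edges to be rigid, and for random positive semidefinite matrix completion problems with the fewest possible known entries.

## 1 Introduction

Let $G=(V,E)$ be a finite simple graph and fix $d\ge 2$. A *realisation* of $G$ is a map $p:V\to\mathbb C^d$. Write $\|x\|^2=\sum_i x_i^2$. Two realisations are *equivalent* if they give each edge $uv$ the same value of $\|p_u-p_v\|^2$, and *congruent* if they differ by a complex isometry. The *realisation number* $c_d(G)$ is the number of congruence classes of realisations equivalent to a generic one. It is finite exactly when $G$ is *$d$-rigid*. A $d$-rigid graph on $n\ge d$ vertices has at least $dn-\binom{d+1}2$ edges, and it is *minimally $d$-rigid* when equality holds.

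Most work on realisation numbers concerns minimally rigid graphs [6, 8, 16]. A combinatorial algorithm is known in the plane [8], and large values have been obtained by gluing small graphs found by computer [13]. The main source of upper bounds is the multihomogeneous Bézout theorem. Let $\operatorname{Or}(G)$ be the number of orientations of $G$ with all in-degrees at most $d$. In a form close to that of Bartzos, Emiris and Schicho [2] (see also [3]), the bound is
$$c_d(G)\le 2^n\operatorname{Or}(G).\tag{1.1}$$
It also counts solutions at infinity, so it need not be attained.

Dewar, Nixon and Smith asked how $c_d(G)$ behaves for most graphs with a given number of edges. They answered this for the Erdős–Rényi process in terms of the *$(d+1)$-core* $G(d+1)$, the largest subgraph of minimum degree at least $d+1$.

**Theorem 1.1** (Dewar, Nixon and Smith [10]). *Asymptotically almost surely (a.a.s.), every $d$-rigid graph $G$ in the $n$-vertex Erdős–Rényi process has $c_d(G)=2^{n-t}$, where $t=|V(G(d+1))|$.*

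These graphs have at least about $\frac12n\log n$ edges, and their cores have a single realisation. We treat the minimally rigid case, where the core has no spare edges. Let $\lambda$ be such that a Poisson($\lambda$) variable conditioned to be at least $d+1$ has mean $2d$.

**Theorem 1.2.** *For each $d\ge2$ there is a constant $\theta_d>2$ with the following property. Let $G$ be chosen uniformly from the minimally $d$-rigid graphs on $[n]$, and let $t=|V(G(d+1))|$. Then a.a.s.*
$$c_d(G)=2^{n-t}(\theta_d+o(1))^t=e^{o(n)}\,2^n\operatorname{Or}(G(d+1)).$$
*In particular, $c_d(G)^{1/n}\to 2(\theta_d/2)^{\lambda/(2d)}$ in probability.*

Remark 3.14 gives a formula for $\theta_d$. The theorem comes from a statement about cores. Let $\mathcal G_n$ be the set of graphs on $[n]$ with $dn-\binom{d+1}2$ edges and minimum degree at least $d+1$.

**Theorem 1.3.** *Let $G$ be chosen uniformly from $\mathcal G_n$. Then a.a.s. $G$ is minimally $d$-rigid, and both $c_d(G)$ and $2^n\operatorname{Or}(G)$ equal $(\theta_d+o(1))^n$.*

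**Corollary 1.4.** *A.a.s. there is a time in the Erdős–Rényi process at which the $(d+1)$-core has $t>0$ vertices and exactly $dt-\binom{d+1}2$ edges. At every such time the core has $(\theta_d+o(1))^t$ realisations.*

The closest earlier results concern rigidity rather than the number of realisations. Peled [22] found the asymptotic rank of the rigidity matrix of a sparse random graph. Gruda and Peled [14] showed that the graph in Theorem 1.3 is rigid with probability $e^{-o(n)}$, and conjectured that it is rigid a.a.s. Our proof gives this along the way. We also use their value $t=(\lambda/(2d)+o(1))n$ for the core in Theorem 1.2.

Several of our techniques have precedents. Estimating determinants and ranks from local structure is familiar from [21, 22]. Conditioning on neighbourhood types follows Bordenave and Caputo [7], and boosting an exponentially small probability by concentration goes back to Frieze [12]. Our last step resembles the removal of small singular values by sprinkling in [25]. The effect of 1-extensions on realisation numbers is studied in [11].

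We do not determine the number of real realisations, for which our results give only an upper bound.

### 1.1 Random PSD matrix completion

Suppose that the diagonal of a generic $n\times n$ positive semidefinite (PSD) matrix of rank $d+1$ is known, together with the entries indexed by the edges of $G$. A *complex completion* is a matrix $P^\top P$, with $P\in\mathbb C^{(d+1)\times n}$, that agrees with the known entries. There are finitely many exactly when $G$ is $d$-rigid [27]. The smallest patterns with finitely many completions are therefore the minimally $d$-rigid graphs.

**Theorem 1.5.** *For $G$ and $t$ as in Theorem 1.2, a.a.s. there are $2^{n-t}(\theta_d+o(1))^t$ complex completions.*

### 1.2 Layout of paper

Section 2 collects background and proves some local inequalities for degrees of polynomial systems. Section 3 proves Theorems 1.2 and 1.3 and Corollary 1.4. Section 4 treats spherical realisations and matrix completion. A first moment computation is deferred to Appendix A.

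## 2 Preliminaries

Put $T=\binom{d+1}2$. We write $C$ for constants independent of $n$, which may change from line to line. We write $o_\varepsilon(1)$ for a quantity that tends to $0$ with $\varepsilon$, uniformly for large $n$. A vertex of degree $d+1$ is *thin*.

### 2.1 Random graph terminology

A *random pairing* with given degrees is the multigraph obtained by matching half-edges uniformly at random.

Let $G$ be uniform in $\mathcal G_n$. The following facts are standard [24]. A.a.s. its degree distribution converges to the law $(\pi_r)$ of a Poisson($\lambda$) variable conditioned to be at least $d+1$, and
$$\sum_v2^{\deg v}\le C_0n\tag{2.1}$$
for a constant $C_0$. Given such degrees, $G$ is a random pairing conditioned to be simple, an event whose probability is bounded away from zero. We may therefore prove a.a.s. statements for the pairing. By (2.1) and Cauchy–Schwarz, any $\beta n$ vertices meet $O(\sqrt\beta\, n)$ edges.

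We also use Azuma's inequality for pairings with $O(n)$ edges [29]. A function that changes by $O(1)$ when two edges are switched deviates from its mean by $s$ with probability at most $2e^{-\Omega(s^2/n)}$.

### 2.2 Realisation numbers

Put $f(x)=\frac12\|x\|^2$. We use two kinds of functions on $\mathbb C^{dn}$: the *coordinates* $p_{v,i}$, and the *pairs* $f_{uv}=f(p_u-p_v)$. We identify an edge with its function. For a list $B$ of $dn$ such functions, let $c(B)$ be the degree of the map $B:\mathbb C^{dn}\to\mathbb C^{dn}$, or $0$ if this map is not dominant.

The vector $\iota(x)=(1,x,f(x))$ embeds $\mathbb C^d$ in a smooth quadric $Q\subset\mathbb P^{d+1}$. For the bilinear form defining $Q$ we have $\langle\iota(x),\iota(y)\rangle=f(x-y)$. Let $X\to Q^n$ be a smooth projective birational model on which each coordinate and pair $g$ is a morphism to $\mathbb P^1$. Let $D_g$ be the class of a fibre of $g$, and let $H_v$ be the hyperplane class of the factor $v$. These classes are nef, and
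$$D_g^2=0,\qquad H_v^{d+1}=0,\qquad \prod_vH_v^d=2^n,\qquad c(B)=\prod_{g\in B}D_g .$$
Comparing polar divisors gives
$$D_{uv}\preceq H_u+H_v,\qquad H_v\preceq2\sum_iD_{p_{v,i}},\tag{2.2}$$
where $\preceq$ means that the difference is effective. Products of nef classes are monotone for $\preceq$.

**Lemma 2.1.** *Suppose that $g,g_1,\dots,g_r$ involve at most $s$ vertices in total, and that $g$ is algebraic over $\mathbb C(g_1,\dots,g_r)$. Then every list $B$ of $dn-1$ functions satisfies $c(B+g)\le C\max_ic(B+g_i)$, where $C$ depends only on $s$ and $d$.*

*Proof.* Take a relation $\sum_{k\le l}P_k(g_1,\dots,g_r)g^k=0$ in which $P_l(g_1,\dots,g_r)$ is a non-zero function. There are finitely many situations up to relabelling, so we may take its degree to be bounded.

We may assume that $B$ is algebraically independent. Its general fibre in $X$ is then a smooth curve, on no component of which $P_l$ vanishes identically, and $c(B+g)$ is the degree of $g$ on this curve. At each point, the pole order of $g$ is at most $\operatorname{ord}P_l-\min_k\operatorname{ord}P_k$. Summed over all points, the first term gives zero and the second gives at most $C\sum_i c(B+g_i)$. ∎

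The hypothesis of Lemma 2.1 can be checked infinitesimally. It says that $dg$ lies in the span of the $dg_i$ at a generic point.

A *0-extension* joins a new vertex to $d$ old ones. It doubles $c(B)$, and it doubles $c_d$ for rigid graphs on more than $d$ vertices [9]. A *1-extension* deletes an edge $xy$ and joins a new vertex to $x$, $y$ and $d-1$ further vertices. It preserves rigidity [28].

**Lemma 2.2.** *Let $g$ be a pair inside a set $N$ of $d+1$ vertices, and let $E_v$ consist of the pairs joining a new vertex $v$ to $N$. Then every list $B$ of $dn-1$ functions of the old vertices satisfies $c(B+g)\le C\,c(B\cup E_v)$.*

*Proof.* Add new vertices $v_1,\dots,v_T$. Fix $u\in N$, and let $B^*$ consist of $B$ and all pairs joining some $v_i$ to $N-u$. The complete bipartite graph between $N$ and the $v_i$ is rigid, since it arises from $K_{d+1}$ by a 1-extension on every edge. So $g$ is algebraic over its edges, and Lemma 2.1 gives
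$$2^Tc(B+g)=c(B^*+g)\le C\max_ic(B^*+v_iu)=2^{T-1}C\,c(B\cup E_v).\qquad∎$$

**Lemma 2.3.** *Suppose that $c(B)>0$. Let $e=vw\notin B$, and let $e'=vw'$ be another pair. Let $b_1,\dots,b_r$ be the members of $B$, other than $e'$, that involve $v$. Then $c(B)\le2r^2\max_ic(B-b_i+e)$.*

*Proof.* We have $r\ge d-1\ge1$. Let $Y\subset X$ be a component of a general fibre of $B\setminus\{b_1,\dots,b_r\}$. It has dimension $r$. Put $L=\sum_iD_{b_i}$.

Through a general point of $Y$ there is a curve $\Gamma\subset Y$ along which only $p_v$ moves, on the circle with centre $p_{w'}$ in the plane through $p_v,p_w,p_{w'}$. Each $b_i$ restricts to an affine function on this conic, and $e$ is non-constant on it. Hence $(L-2rD_e)\cdot\Gamma\le0$, so $L-2rD_e$ is not big on $Y$.

Siu's inequality [17, Theorem 2.2.15] says that, for nef classes $L,D$ on an $r$-fold, $L-D$ is big whenever $L^r>rL^{r-1}D$. Therefore $L^r\le2r^2L^{r-1}D_e$ on $Y$. Summing over components gives $r!\,c(B)\le2r^2(r-1)!\sum_ic(B-b_i+e)$. ∎

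A *$j$-system* of a multigraph $G$ is a list of $dn$ functions, consisting of all but $j$ of the edges together with some coordinates. Let $w_j(G)$ be the largest value of $c(B)$ over all $j$-systems $B$.

**Lemma 2.4.**

1. *If $G'$ is a 1-extension of $G$, then $w_j(G')\ge w_j(G)/C$.*
2. *If $G$ has $dn-T$ edges and $w_0(G)>0$, then $G$ is minimally $d$-rigid and $c_d(G)\ge w_0(G)/C$.*
3. *Every minimally $d$-rigid graph satisfies (1.1).*

*Proof.* For (1), take an optimal system. If it contains the deleted edge, apply Lemma 2.2. Otherwise add $d$ of the new edges to it.

For (2), the edges are algebraically independent, so $G$ is minimally rigid. A general fibre of the edges consists of $c_d(G)$ orbits of the isometry group, each of bounded degree.

For (3), choose vertices $v_1,\dots,v_d$ and impose $p_{v_i,l}=0$ for $l\ge i$. Each congruence class contains a finite, positive number of such realisations. Bézout's theorem on $Q^n$ bounds their total by $\prod_{uv\in E}(H_u+H_v)\prod_iH_{v_i}^{d+1-i}$. Each non-zero term of the expansion equals $2^n$ and corresponds to an orientation with in-degrees at most $d$. ∎

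### 2.3 Partial orientations

Give each vertex a *capacity*, equal to $d$ unless stated otherwise. A *partial orientation* $O$ orients some of the edges so that each in-degree $i_v$ is at most the capacity of $v$. Its *defect* is the number of unoriented edges, and $|O|$ is the number of oriented edges. Let $N_j(G)$ count the partial orientations of defect at most $j$. For $K\ge1$, put
$$\operatorname{wt}(O)=K^{|O|}\prod_v\frac1{(d-i_v)!},\qquad M_K(G)=\sum_O\operatorname{wt}(O).$$

**Lemma 2.5.**

1. *Adding an edge multiplies $M_K$ by a factor in $[1,1+2dK]$.*
2. *If $O$ is sampled with probability proportional to $\operatorname{wt}(O)$, then its defect is distributed as a sum of independent Bernoulli variables.*
3. *Given $K,\Delta,\varepsilon$, there is $R$ such that, for graphs of maximum degree at most $\Delta$, $\log M_K$ is within $\varepsilon n$ of the sum over $v$ of a fixed bounded function of the ball of radius $R$ about $v$.*

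*Proof.* Part (1) is immediate. The polynomial $d!^nM_K$ is the matching generating polynomial of the bipartite graph that joins each edge of $G$ to $d$ copies of each of its ends. Part (2) is then the real-rootedness theorem of Heilmann and Lieb [15]. For (3), the zeros of the matching polynomial lie in a bounded interval and their power sums count tree-like closed walks [1]. Now approximate $\log(1+Kx^2)$ on that interval by a polynomial. ∎

**Theorem 2.6** (Lelarge [19]; see also [18]). *Consider random pairings with capacities $b_v\ge1$ and $\sum_v(\deg v)^2=O(n)$, in which the empirical law of $(\deg v,b_v)$ converges to the law of $(D,b)$. The least defect of a partial orientation, divided by $n$, converges in probability to $\max_{0\le x\le1}\Phi(x)$, where*
$$\Phi(x)=\mathbb E\big(\mathrm{Bin}(D,x)-b\big)^+-\tfrac12\mathbb E[D]\,x^2 .$$

This is the formula for largest degree-constrained subgraphs of bipartite graphs with a Galton–Watson limit, applied to the vertex–edge incidence graph. To compare the two forms, write
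$$\Phi'(x)=\mathbb E[D](\varphi(x)-x),\qquad \varphi(x)=\frac{\mathbb E[D\,\mathbf 1\{\mathrm{Bin}(D-1,x)\ge b\}]}{\mathbb E[D]}.$$
The function that arises in [19] is $\frac12\mathbb E[D]\varphi^2-\mathbb E[b\,\mathbf 1\{\mathrm{Bin}(D,x)>b\}]$. It equals $\Phi+\frac12\mathbb E[D](\varphi-x)^2$ and has derivative $\varphi'\Phi'$, so it has the same maximum as $\Phi$.

## 3 Proof of Theorem 1.3

The upper bound comes from (1.1). The lower bound has three steps.

1. For a random pairing, we show that the Bézout bound is asymptotically attained once a small proportion of the edges may be replaced by coordinates (Corollary 3.5).
2. We undo about $\varepsilon n$ 1-extensions in $G\in\mathcal G_n$. We show that the smaller graph has a $j$-system of nearly the desired degree, with $j$ much smaller than $\varepsilon n$ (Proposition 3.9).
3. We redo the 1-extensions. None of them raises $j$, and each lowers it with probability bounded away from zero, at a small cost in the degree (Proposition 3.10). This leaves $j=0$.

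### 3.1 A relaxed count

For a multigraph $G$, put
$$Z_K(G)=\frac1{(dn)!}\Big(\sum_vH_v+K\sum_{e\in E}D_e\Big)^{dn}=\sum_{E'\subseteq E}K^{|E'|}\sum_{(a_v)}\ \prod_{e\in E'}D_e\prod_v\frac{H_v^{a_v}}{a_v!}.\tag{3.1}$$
By (2.2), $Z_K\le2^nM_K$ coefficient by coefficient. Let $L$ be the class in brackets. Since $H_v^{d+1}=0$, we have $H_vL^{dn-1}/(dn-1)!\le d\,L^{dn}/(dn)!$. So adding an edge also multiplies $Z_K$ by a factor in $[1,1+2dK]$.

**Proposition 3.1.** *Fix $K\ge1$. Let $G$ be a random pairing with at least $n$ edges and $\sum_v(\deg v)^2=O(n)$. Then a.a.s. $Z_K(G)=e^{o(n)}2^nM_K(G)$.*

We first write $Z_K$ as an integral. Let $dd^c=\frac i{2\pi}\partial\bar\partial$, and let $|\cdot|$ be the Hermitian norm. For $\eta>0$, define forms in the variable $x\in\mathbb C^d$ by
$$\alpha=dd^c\log|\iota(x)|^2,\qquad\omega_y=dd^c\log\big(\eta^2+|f(x-y)|^2\big).$$
For $0\le i\le d$, define a continuous function $\kappa\ge 0$ by
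$$\kappa(x\mid y_1,\dots,y_i)\,dx=\tfrac12\,\alpha^{d-i}\wedge\omega_{y_1}\wedge\dots\wedge\omega_{y_i}.$$
Its integral in $x$ is at most $1$, by Bézout's theorem on $Q$. Let $\nu$ be the probability measure $\frac12\alpha^d$. For a cube $\Pi\subset\mathbb C^d$ and a partial orientation $O$, put
$$I(O)=\int_{\Pi^n}\prod_v\kappa(p_v\mid p_u:u\to v)\,dp,\qquad\widetilde Z(G)=2^n\sum_O\operatorname{wt}(O)I(O).$$

**Lemma 3.2.** *Given $K,\Delta,\Pi,\eta,\varepsilon$, there are $R$ and $\beta>0$ with the following property. If $G$ has maximum degree at most $\Delta$, and all but $\beta n$ of its balls of radius $R$ are trees, then $Z_K(G)\ge e^{-\varepsilon n}\widetilde Z(G)$.*

*Proof.* The class $H_v$ is represented by the form $\alpha_v=\alpha(p_v)$. The class $D_e$ is represented by $\omega_e=dd^c\log(\eta^2+|f_e|^2)$, which is a positive multiple of $i\,df_e\wedge d\bar f_e$.

For each edge $e=uv$ choose an angle $\phi_e$. Obtain $\omega_e^\phi$ from $\omega_e$ by replacing $df_e=\partial_uf_e+\partial_vf_e$ with $\partial_uf_e+e^{i\phi_e}\partial_vf_e$. Let $A^\phi(p)$ be the Hermitian matrix of $\sum_v\alpha_v+K\sum_e\omega^\phi_e$, normalised so that $Z_K=\int\det A^0(p)\,dp$.

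For $p\in\Pi^n$, the spectrum of $A^\phi(p)$ lies in a fixed compact subinterval of $(0,\infty)$. Approximate the logarithm there by a polynomial. For large $R$, the diagonal block at $v$ of this polynomial in $A^\phi$ depends only on the ball of radius $R$ about $v$. If that ball is a tree, then the angles can be removed by multiplying the coordinates of each vertex by a unit scalar, so the block does not depend on $\phi$. Hence, for small $\beta$,
$$\det A^0(p)\ge e^{-\varepsilon n}\det A^\phi(p)\qquad\text{for all }\phi\text{ and all }p\in\Pi^n.$$

Now $\det A^\phi\,dp$ is the top-degree part of $\prod_ve^{\alpha_v}\prod_e(1+K\omega_e^\phi)$. Averaging over independent uniform angles replaces $\omega_e^\phi$ by the sum of its part in the variable $p_u$ and its part in the variable $p_v$. Expanding the product and integrating over $\Pi^n$ gives $\widetilde Z(G)$. ∎

The next lemma shows that $\nu$ is nearly stationary for the kernels $\kappa$.

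**Lemma 3.3.** *As $\eta\to0$, the form $\bar\omega=\int\omega_y\,d\nu(y)$ converges to $\alpha$ uniformly on compact sets.*

*Proof.* We have $\bar\omega=dd^c(g_\eta*\nu)$, where $g_\eta=\log(\eta^2+|f|^2)$. The density of $\nu$ is proportional to $|\iota(x)|^{-2d}$. Its first two derivatives, and its translates by bounded vectors, are bounded by constant multiples of itself. Moreover $g_0$ and $g_1$ are $\nu$-integrable. By dominated convergence, $\bar\omega\to dd^c(g_0*\nu)$ uniformly on compact sets.

The group preserving both $\langle\cdot,\cdot\rangle$ and the Hermitian norm is a copy of $O(d+2,\mathbb R)$. It preserves $\nu$ and acts transitively on $Q$. Therefore
$$\int\log\frac{|\langle\iota(x),\iota(y)\rangle|^2}{|\iota(x)|^2|\iota(y)|^2}\,d\nu(y)$$
does not depend on $x$. So $g_0*\nu$ differs from $\log|\iota|^2$ by a constant. ∎

**Lemma 3.4.** *For every $\varepsilon>0$ there are $\Pi$ and $\eta$ with the following property. Suppose that each vertex carries at most $d$ heads and boundedly many tails. Suppose these are divided into boundedly many classes, each with equally many heads and tails. Join the heads of each class to its tails by a uniformly random bijection, independently for different classes, and call the resulting orientation $O$. Then, for large $n$,*
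$$\mathbb E\sum_{O'}I(O')\ge e^{-o_\varepsilon(1)n},$$
*where $O'$ ranges over the partial orientations obtained from $O$ by forgetting at most $\varepsilon n$ edges.*

*Proof.* Let $s$ be much smaller than $\varepsilon$. Choose $\Pi$ with $\nu(\Pi)\ge1-s$. Then choose $\eta$ so that $(1-s)\alpha\le\bar\omega\le(1+s)\alpha$ on $\Pi$.

The measure $\kappa(x\mid y_1,\dots,y_i)\,dx\prod_l d\nu(y_l)$ has $x$-marginal $\frac12\alpha^{d-i}\wedge\bar\omega^i$, and each of its other marginals is at most $\nu$. Its mass on $\Pi^{i+1}$ is therefore $1-O(s)$. Divide $\Pi$ into small cells, and for cells $a,b_1,\dots,b_i$ put
$$\hat\kappa(a\mid b_1,\dots,b_i)=\int_a\inf_{y_l\in b_l}\kappa(x\mid y_1,\dots,y_i)\,dx.$$
If the cells are small enough, then the weights $\hat\kappa(a\mid b_1,\dots,b_i)\prod_l\nu(b_l)$ have total $1-O(s)$. After normalisation, each of their marginals is within $O(s)$ of $\nu$ in total variation.

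Sample from these normalised weights independently at each vertex $v$. This gives $v$ and all its tails a label $a_v$, and gives each of its heads a label $b$. Call the labelling *feasible* for a set $F$ of heads if, in each class and for each cell, the heads outside $F$ with that label are no more numerous than the tails with that label. Each of these boundedly many counts has variance $O(n)$. So, with probability at least $1/2$, the labelling is feasible for some $F$ with $|F|\le\varepsilon n$.

Feasibility does not involve the labels on $F$. Summing over one of those labels replaces a form $\omega_y$ by at most $\bar\omega\le2\alpha$. Hence
$$\sum_{|F|\le\varepsilon n}\ \sum_{\text{feasible}}\ \prod_v\hat\kappa(a_v\mid\text{labels of its heads outside }F)\prod_{\text{heads outside }F}\nu(b)\ \ge\ e^{-O(\varepsilon)n},\tag{3.2}$$
where heads in $F$ are now unlabelled.

Fix a term of (3.2). Consider a class with $N$ heads, of which $N_*$ lie in $F$ and $N_b$ have label $b$. The probability that each labelled head is joined to a tail with the same label is at least
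$$\frac{N_*!\prod_bN_b!}{N!}\ge\binom N{N_*}^{-1}\prod_b\nu(b)^{N_b}.$$
The product of these binomial coefficients over all classes is at most $\binom{dn}{|F|}=e^{o_\varepsilon(1)n}$.

For fixed $F$ and $(a_v)$, different labellings of the heads give disjoint events. On each event, $\prod_v\hat\kappa$ is at most the contribution of $\prod_va_v$ to $I(O-F)$. The lemma follows from (3.2). ∎

*Proof of Proposition 3.1.* Delete each edge that uses a half-edge beyond the first $\Delta$ at some vertex. This deletes $O(n/\Delta)$ edges, and given the remaining half-edges the result is again a random pairing. The changes in $\log Z_K$ and $\log M_K$ are $O(n/\Delta)$. We may therefore assume that the degrees are at most a constant $\Delta$.

Both logarithms are concentrated by Azuma's inequality. Put $\mu=\mathbb E\log M_K$. It remains to show that $\mathbb E\log Z_K\ge n\log2+\mu-o(n)$.

Fix $\varepsilon>0$. Take $\Pi$ and $\eta$ from Lemma 3.4 for a much smaller parameter $\varepsilon'$. Then take $R$ large and $\beta$ small. Call $G$ *tree-like* if it satisfies the hypothesis of Lemma 3.2. A graph that is not tree-like has linearly many disjoint cycles of bounded length, so such graphs have total probability $n^{-\Omega(n)}$.

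The *type* of a vertex is its ball of radius $R$ in the universal cover. Colour each half-edge by the type of its vertex and the type of its partner's vertex. Any pairing that matches colour $(a,b)$ with colour $(b,a)$, for all $a$ and $b$, produces the same types, by induction on the radius. The pairings are thus partitioned into sets $\mathcal E$, each consisting of all pairings that respect one colouring. By Lemma 2.5(3), there is a function $\Psi$, constant on each $\mathcal E$, with $|\log M_K-\Psi|\le\varepsilon n$ on tree-like graphs.

Fix $\mathcal E$. Group the pairs $(G,O)$ with $G\in\mathcal E$ according to which half-edges are heads and which are tails. The weight is constant on a group, and a uniform member of a group is distributed as in Lemma 3.4. Each $O'$ arises from $e^{o_{\varepsilon'}(1)n}$ orientations $O$, each of weight at most $(dK)^{\varepsilon'n}\operatorname{wt}(O')$. Therefore
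$$\sum_{G\in\mathcal E}\widetilde Z(G)\ge e^{-\varepsilon n}2^n\sum_{G\in\mathcal E}M_K(G).$$

Sum this over those $\mathcal E$ with $|\Psi-\mu|\le2\varepsilon n$, which together have probability $1-o(1)$. Since $\widetilde Z\le C^n$, we may discard the graphs that are not tree-like. Let $\mathcal T$ be the remaining event. Lemma 3.2 gives
$$\mathbb E[Z_K\mathbf 1_{\mathcal T}]\ge\tfrac13\,2^ne^{\mu-3\varepsilon n}.$$
On $\mathcal T$ we also have $Z_K\le2^nM_K\le2^ne^{\mu+3\varepsilon n}$. So $Z_K\ge2^ne^{\mu-4\varepsilon n}$ with probability at least $e^{-7\varepsilon n}$.

Azuma's inequality now gives $\mathbb E\log Z_K\ge n\log2+\mu-O(\sqrt\varepsilon)n$. The implied constant depends only on $d,K,\Delta$, so we may let $\varepsilon\to0$. ∎

**Corollary 3.5.** *Fix a small $\xi>0$. Let $G$ be as in Proposition 3.1, with $m$ edges and $|m-dn|\le\xi n$. Then a.a.s. there is $j\le3\xi n$ such that $w_j(G)\ge e^{-o_\xi(1)n}\,2^nN_{\xi n}(G)$.*

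*Proof.* We may assume that $N_{\xi n}\geq 1$. Note that
$$M_K\ge K^{m-\xi n}d^{-2\xi n}N_{\xi n}.\tag{3.3}$$
There are at most $3^m$ partial orientations. So for some constant $K_1=K_1(\xi)$, the mean defect at $K=K_1$ is at most $2\xi n$. At $K=1$ it is at least $m/(1+2d)>2\xi n$, by Lemma 2.5(1). Choose $K\in[1,K_1]$ for which it equals $2\xi n$. Proposition 3.1 holds uniformly on this interval, since $\log Z_K$ and $\log M_K$ are $m$-Lipschitz in $\log K$.

By Lemma 2.5(2), defects outside $[\xi n,3\xi n]$ contribute an exponentially small fraction of $M_K$. By the coefficientwise bound and Proposition 3.1, the corresponding terms are also negligible in $Z_K$. Using (3.3), we find $j\in[\xi n,3\xi n]$ for which the coefficient of $K^{m-j}$ in (3.1) is at least $e^{-o(n)}d^{-2\xi n}2^nN_{\xi n}$.

This coefficient is a sum of $e^{o_\xi(1)n}$ terms. By (2.2), each is at most $(2d)^{4\xi n}w_j(G)$. ∎

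### 3.2 Orientations of a random core

From now on, $G$ is the random pairing associated with $\mathcal G_n$, and $m=dn-T$. Let $\Phi_0$ and $\varphi_0$ be the functions in Theorem 2.6 for $D\sim\pi$ and $b=d$. Then
$$\varphi_0(x)=\frac{\mathbb P(\mathrm{Poi}(\lambda x)\ge d)}{\mathbb P(\mathrm{Poi}(\lambda)\ge d)},\qquad\Phi_0(0)=\Phi_0(1)=0 .$$
The function $\varphi_0(x)-x$ vanishes at $0$ and $1$, has negative derivative at $0$, and has integral zero. Its second derivative has at most one zero in $(0,1]$, and that zero is simple. So it has exactly three zeros in $[0,1]$, all simple. It follows that, for some $a>0$,
$$\Phi_0(x)\le-a\min(x,1-x)^2,\qquad\rho:=\tfrac12(d+1)\pi_{d+1}=\varphi_0'(1)<1.\tag{3.4}$$

To *split* a vertex is to divide its half-edges between two new vertices of capacities $1$ and $d-1$, each with degree at least its capacity. The split is *strict* if both degrees exceed the capacities.

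**Lemma 3.6.** *Independently of the pairing, split some vertices whose squared degrees sum to at most $\varepsilon n$. Then a.a.s. the result has a partial orientation of defect $O(\varepsilon^2n)$. If $\varepsilon$ is small and all splits are strict, then it has one of defect $o(n)$.*

*Proof.* Pass to a subsequence on which the empirical laws converge. Splitting $v$ changes $\sum_u\mathbb E(\mathrm{Bin}(\deg u,x)-b_u)^+$ by a function of $x$ that vanishes at $0$ and $1$. Its first two derivatives are bounded by $(\deg v)^2$. For a strict split, the first derivative also vanishes at $0$ and $1$.

Put $y=\min(x,1-x)$. Up to normalisation, (3.4) gives $\Phi\le-ay^2+\varepsilon y$ in general, and $\Phi\le(\varepsilon-a)y^2$ in the strict case. Apply Theorem 2.6. ∎

**Lemma 3.7.** *There is $\sigma>0$ such that a.a.s. $\operatorname{Or}(G)\le e^{(\sigma+o(1))n}$ and, for each fixed $\xi>0$, a.a.s. $N_{\xi n}(G)\ge e^{(\sigma-o(1))n}$.*

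*Proof.* The graph $G$ converges locally to a Galton–Watson tree. Truncate the degrees and apply Lemma 2.5(1) and (3). This shows that $\frac1n\log(K^{-m}M_K)$ converges in probability to a constant $\psi(K)$. Put $\sigma=\inf_K\psi(K)$. Since
$$d^{-T}\operatorname{Or}(G)\le K^{-m}M_K\le N_{\xi n}+3^mK^{-\xi n},$$
both bounds follow once we know that $\sigma>0$.

Choose $\varepsilon n$ vertices of degree $d+2$, with $\varepsilon$ small. Split each by giving capacity $1$ to a uniformly random pair of its half-edges. These splits are strict. So a.a.s. some partial orientation of $G$ with defect $o(n)$ respects them.

A fixed partial orientation with defect $o(n)$ has in-degree $d$ at all but $o(n)$ vertices. At a chosen vertex of in-degree $d$, it respects the random split with probability $2d/\binom{d+2}2\le2/3$. There must therefore be at least $(3/2)^{\varepsilon n-o(n)}$ such partial orientations. Hence $\psi(K)\ge\varepsilon\log(3/2)$ for every $K$. ∎

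We define $\theta_d=2e^\sigma$. Write $e(S)$ for the number of edges inside a vertex set $S$.

**Lemma 3.8.** *For every $\beta>0$ there is $\gamma>0$ such that a.a.s. $e(S)\le d|S|-\gamma n$ whenever $\beta n\le|S|\le(1-\beta)n$.*

*Proof.* A random pairing with minimum degree at least $3$ and maximum degree at most $n^{0.02}$ is a.a.s. an edge expander [5]. By (2.1), there are therefore constants $\Delta$ and $\beta'>0$ such that every such $S$ contains $\beta'n$ vertices of degree at most $\Delta$ with a neighbour outside $S$.

Choose $S$ to maximise $e(S)-d|S|$ in the given range. Split each vertex of degree at most $\Delta$ independently with probability $\varepsilon$, giving capacity $1$ to one uniformly random half-edge. Take all vertices arising from $S$, except the split-off half-edges that lead out of $S$. This set spans $e(S)$ edges, and a.a.s. its total capacity is at most $d|S|-\varepsilon\beta'n/(2\Delta)$. By Lemma 3.6,
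$$e(S)-d|S|+\varepsilon\beta'n/(2\Delta)\le C\varepsilon^2n,$$
with $C$ independent of $\varepsilon$. Take $\varepsilon$ small. ∎

Let $U$ be the set of thin vertices with label at most $\varepsilon n$. Form $G^-$ by deleting $U$ and, for each $v\in U$, joining the partners of the first two half-edges of $v$ if both lie outside $U$. By symmetry, $G^-$ is a random pairing given its set of half-edges. A.a.s. only $O(\varepsilon^2n)$ edges of $G$ lie inside $U$. So $G^-$ has $d|V(G^-)|+O(\varepsilon^2n)$ edges.

**Proposition 3.9.** *Fix $\delta,\zeta\in(0,1)$. If $\varepsilon$ is small enough, then a.a.s. there is $j\le\delta\varepsilon n$ with $w_j(G^-)\ge2^ne^{(\sigma-\zeta)n}$.*

*Proof.* Put $\xi=\delta\varepsilon/10$. By Corollary 3.5, it suffices to show that $N_{\xi n}(G^-)\ge e^{(\sigma-\zeta/2)n}$.

Split each $v\in U$, giving capacity $1$ to its first two half-edges. A partial orientation of the split graph gives one of $G^-$ with no larger defect. Indeed, if both $vx$ and $vy$ are oriented, then one of them points away from $v$, and we orient $xy$ towards its head. Lemma 3.6 therefore gives, for every vertex set $S$ of $G^-$,
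$$e(S)\le d|S|+O(\varepsilon^2n)\le d|S|+\xi n/2 .\tag{3.5}$$
Fix a small $\beta$, and take $\gamma$ from Lemma 3.8. For small $\varepsilon$, we also have $e(S)\le d|S|-\gamma n/2$ in $G^-$ whenever $S$ and its complement both have at least $\beta n$ vertices.

Take any partial orientation of $G$ with defect at most $\varepsilon n$. Keep its directions on the edges of $G^-$, and orient the remaining edges of $G^-$ arbitrarily. The *overload* $\sum_v(i_v-d)^+$ of this full orientation is at most $2\varepsilon n$.

Suppose that the overload is $j>\xi n$. Let $S_0$ be the set of vertices with in-degree above $d$. Obtain $S_{l+1}$ from $S_l$ by adding the tails of all edges entering $S_l$. As long as $S_l$ has no vertex of in-degree below $d$, exactly $d|S_l|+j-e(S_l)$ edges enter it. This number is at least $j/2$ by (3.5). It is at least $\gamma n/2$ if $S_l$ and its complement both have at least $\beta n$ vertices.

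These edge sets are disjoint for different $l$. Those for which $S_l$ or its complement has fewer than $\beta n$ vertices contain $O(\sqrt\beta\,n)$ edges in total. The search thus reaches a vertex of in-degree below $d$ within $O(\sqrt\beta\,n/j+1/\gamma)$ steps. Reversing the resulting path lowers the overload by one.

We reach overload at most $\xi n$ after reversing
$$O\big(\sqrt\beta\log(20/\delta)+\varepsilon/\gamma\big)\,n$$
edges in total. Forgetting at most $\xi n$ edges then gives a partial orientation of $G^-$. Choose $\beta$ small and then $\varepsilon$ small. The output differs from the original partial orientation on an arbitrarily small proportion of the edges, so each output arises at most $e^{\zeta n/4}$ times. Lemma 3.7 completes the proof. ∎

### 3.3 Restoring edges by 1-extensions

A vertex of a subgraph $J$ is *weak* if it has degree $1$ in $J$, or has degree $2$ in $J$ and is not thin. Fix parameters $C_0,\beta,L,\ell$. A graph in $\mathcal G_n$ is *good* if it satisfies (2.1) and the following conditions.

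- **(G1)** Every subgraph with $s$ edges, where $\ell\le s\le\beta n$, has at least $\beta s/\log(n/s)$ weak vertices.
- **(G2)** No subgraph on at most $3\ell$ vertices has more edges than vertices.
- **(G3)** At most $\beta n/6$ vertices begin a non-backtracking walk through $L$ thin vertices.

A *site* is a tuple $(x,y,z_1,\dots,z_{d-1})$ of distinct vertices in which $xy$ is an edge and no $z_i$ is thin. A site specifies a 1-extension.

**Proposition 3.10.** *There are $\delta>0$ and $C$, depending only on $d$ and the parameters, with the following property. Let $\Gamma$ be a good graph on $n$ vertices, with $n$ large, and let $1\le j\le\delta n$. Then at least $\delta n^d$ sites give a 1-extension $\Gamma'$ with*
$$w_{j-1}(\Gamma')\ge e^{-C\log^3(n/j)}\,w_j(\Gamma).$$

*Proof.* Write $\Lambda=\log(n/j)$ and $w_j=w_j(\Gamma)$. By Lemma 2.4(1), we may assume that
$$w_{j-1}(\Gamma)<e^{-C_1\Lambda^3}w_j,\tag{3.6}$$
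where $C_1$ is much larger than every constant below.

**Claim 3.11.** *At least $\beta n$ edges are each omitted by some $j$-system $B$ with $c(B)\ge e^{-C\Lambda^3}w_j$.*

*Proof.* By (2.1), there is $\Delta=O(\Lambda)$ such that fewer than $\beta j/(2\Lambda)$ vertices have degree above $\Delta$. Put $q=1/(2(\Delta+d)^2)$. Let $J_l$ be the set of edges omitted by some $j$-system $B$ with $c(B)\ge q^lw_j$. Then $|J_0|\ge j$. We consider only $l=O(\Lambda^2)$, so that $q^{l+1}\ge e^{-C\Lambda^3}$.

Suppose that $v$ has degree at most $\Delta$ in $\Gamma$, and degree $1$ or $2$ in $J_l$. Let $e\in J_l$ be an edge at $v$, and let $B$ be a system witnessing this. Let $e'$ be the other edge of $J_l$ at $v$, or any other edge at $v$ if there is none. By Lemma 2.3, some $b\in B$ involving $v$, with $b\neq e'$, satisfies $c(B-b+e)\ge q^{l+1}w_j$.

If $b$ were a coordinate, then $B-b+e$ would be a $(j-1)$-system, contrary to (3.6). So $b$ is an edge at $v$ in $J_{l+1}\setminus J_l$.

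If $\ell\le|J_l|\le\beta n$, then (G1) provides at least $\beta|J_l|/(2\Lambda)$ such vertices $v$. Hence $|J_{l+1}|\ge(1+\beta/(4\Lambda))|J_l|$. If $|J_l|<\ell$, then $j<\ell$, so no vertex has degree above $\Delta$. In this case (G2) provides at least one such $v$. It follows that $|J_l|\ge\beta n$ for some $l=O(\Lambda^2)$. ∎

Fix an edge $xy$ and a system $B$ as in Claim 3.11. Let $A$ be the set of the $j+T$ coordinates in $B$. Choose any $d-2$ further non-thin vertices $z_1,\dots,z_{d-2}$, and put $N=\{x,y,z_1,\dots,z_{d-2}\}$. For a pair $g$ and a vertex $v$, define
$$h(g)=\max_{a\in A}c(B-a+g),\qquad h(v)=\max\{h(g):g\text{ a pair inside }N\cup\{v\}\}.$$
Every edge $g$ of $\Gamma$ satisfies $h(g)\le w_{j-1}(\Gamma)$. Indeed, $B-a+g$ either repeats $g$ or is a $(j-1)$-system. By (3.6), these values lie below all the thresholds used next.

**Claim 3.12.** *There are $\Omega(n)$ non-thin vertices $z$ with $h(z)\ge e^{-C\Lambda^3}c(B)$.*

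*Proof.* Let $S_l=\{v:h(v)\ge C_2^{-l-1}c(B)\}$, where $C_2$ is a large constant. Again we consider only $l=O(\Lambda^2)$. For any vertex set $W$, the pairs inside the sets $N\cup\{w\}$, for $w\in W$, form a rigid graph on $N\cup W$. We use this three times.

First, take any $T+1$ members of $A$, and let $W$ be the set of their vertices. The coordinates of $N\cup W$ have transcendence degree $T$ over these pairs. So one of the chosen members, say $a$, is algebraic over the pairs and the other $T$ members. Lemma 2.1, applied to $B-a$, shows that $W$ meets $S_0$. Thus at most $T$ members of $A$ belong to vertices outside $S_0$, and $|S_0|\ge j/d$.

Second, let $W$ consist of $d$ neighbours of a vertex $v$. The pairs inside $N\cup\{v\}$ are algebraic over the pairs above and the $d$ edges from $v$ to $W$. By Lemma 2.1, if $v\in S_l$ then $W$ meets $S_{l+1}$. Therefore:

> (∗) Each vertex of $S_l$ has at least two neighbours in $S_{l+1}$, and at least three if it is not thin.

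Third, let $v_1\dots v_r$ be an induced cycle of thin vertices in $S_l$, with $r<\ell$. Its $r(d-1)$ outside neighbours are distinct by (G2). Let $W$ be the set of them. We check that the edges meeting the cycle generically fix it infinitesimally once $W$ is fixed.

Place $W$ so that $v_i$ can move only in a direction orthogonal to $p_{v_i}-p_{v_{i-1}}$, and not orthogonal to $p_{v_i}-p_{v_{i+1}}$. The edge $v_iv_{i+1}$ then forces the velocity of $v_i$ to vanish. This proves the assertion, and Lemma 2.1 again shows that $W$ meets $S_{l+1}$.

We now show that the sets $S_l$ grow. Form a subgraph $J$ by choosing, at each vertex of $S_l$, the two or three edges given by (∗). Then $J$ has between $|S_l|$ and $3|S_l|$ edges, and all its weak vertices lie in $S_{l+1}\setminus S_l$. If $\ell\le|S_l|\le\beta n/3$, then (G1) gives $|S_{l+1}|\ge(1+\Omega(1/\Lambda))|S_l|$.

Suppose instead that $|S_l|<\ell$ and $S_{l+1}=S_l$. By (∗) and (G2), $S_l$ induces a disjoint union of cycles of thin vertices. The third observation then gives a vertex in $S_{l+1}\setminus S_l$, a contradiction. Hence $|S_l|\ge\beta n/3$ for some $l=O(\Lambda^2)$.

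By (∗), every vertex of $S_l$ begins a non-backtracking walk through $L$ vertices of $S_{l+L}$. By (G3), at least $\beta n/6$ of these walks meet a non-thin vertex. A vertex $z$ is the first non-thin vertex on $O(\deg z)$ of them. By (2.1), $S_{l+L}$ contains $\Omega(n)$ non-thin vertices. ∎

Take $z\notin N$ as in Claim 3.12, and let $\Gamma'$ be the 1-extension at the site $(x,y,z_1,\dots,z_{d-2},z)$, with new vertex $v$. There are $a\in A$ and a pair $g$ inside $N\cup\{z\}$ with $c(B-a+g)\ge e^{-C\Lambda^3}c(B)$.

Since $B$ omits $xy$, the list $(B-a)\cup E_v$ is a $(j-1)$-system of $\Gamma'$. By Lemma 2.2, its degree is at least $e^{-C\Lambda^3}w_j$. There are $\Omega(n)$ choices for $xy$ and for each $z_i$, so there are $\Omega(n^d)$ such sites. ∎

### 3.4 Assembling the pieces

Let $G$ be uniform in $\mathcal G_n$. Order the neighbours of each $v\in U$ uniformly at random, as $x,y,z_1,\dots,z_{d-1}$. In the pairing model this is the order of the half-edges of $v$. Call $v$ *active* if:

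- its neighbours lie outside $U$ and have no other neighbour in $U$;
- $xy$ is not an edge; and
- each $z_i$ has degree at least $d+3$.

To *reduce* an active vertex, delete it and add the edge $xy$. Reducing active vertices keeps the graph simple and keeps the minimum degree at least $d+1$. It does not change which of the remaining vertices are thin.

For small $\varepsilon$, each vertex of $U$ is active with probability bounded away from zero. By a second moment calculation, a.a.s. the number $k$ of active vertices satisfies $\varepsilon n/C\le k\le\varepsilon n$, with $C$ independent of $\varepsilon$.

**Lemma 3.13.** *For every $\zeta>0$ there are parameters $C_0,\beta,L,\ell$, independent of $\varepsilon\le1/2$, such that the following holds with probability at least $1-\zeta-o(1)$. Every graph obtained from $G$ by reducing some active vertices is good.*

The proof is in Appendix A.

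*Proof of Theorem 1.3.* Fix $\zeta>0$. Take the parameters from Lemma 3.13 and $\delta$ from Proposition 3.10. Put $\delta_1=\delta/(2^{d+2}d)$, and let $\varepsilon$ be small. Let $G_0$ be obtained from $G$ by reducing all $k$ active vertices.

We first find a system for $G_0$. Start with a system for $G^-$ given by Proposition 3.9, and put back the inactive vertices of $U$.

- A vertex with no neighbour in $U$ is put back by a 1-extension, so Lemma 2.4(1) applies.
- Each of the $O(\varepsilon^2n)$ other vertices is added with its $d$ coordinates, and its edges are omitted. If it had created an edge of $G^-$ that lies in the system, we replace that edge by a coordinate using Lemma 2.1.

Thus a.a.s. there is $j_0\le\delta_1k/2$ with
$$w_{j_0}(G_0)\ge C^{-\varepsilon n}2^ne^{(\sigma-\zeta)n}.\tag{3.7}$$

Condition on a good $G_0$ for which this holds, and on the orderings at the inactive vertices. Let $\mathcal A$ be the set of sites of $G_0$ that avoid the inactive vertices of $U$ and their neighbours. Recovering $G$ and its orderings amounts to assigning pairwise disjoint sites in $\mathcal A$ to the $k$ active labels. Every such assignment gives a member of $\mathcal G_n$ with the same active set and the same $G_0$. The assignment is therefore uniformly distributed.

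We may sample it by choosing $k$ sites of $\mathcal A$ independently and conditioning on disjointness. We have $\Omega(n^d)\le|\mathcal A|\le2dn^d$, and any $O(\varepsilon n)$ vertices meet $O(\sqrt\varepsilon\,n^d)$ sites. So disjointness has probability at least $e^{-O(\sqrt\varepsilon)k}$.

Perform the extensions in order for as long as the sites remain disjoint, obtaining $G_1,G_2,\dots$. Put $j_i=j_{i-1}-1$ if $G_{i-1}$ is good, $j_{i-1}\ge1$, and the $i$th site is one of those given by Proposition 3.10 for $G_{i-1}$ and $j_{i-1}$. Otherwise put $j_i=j_{i-1}$.

Whenever $G_{i-1}$ is good and $j_{i-1}\ge1$, the conditional probability of a decrease is at least
$$\frac{\delta(n/2)^d-O(\sqrt\varepsilon\,n^d)}{2dn^d}\ge\delta_1 .$$
So the probability that the sites are disjoint, all the $G_i$ are good and $j_k>0$ is at most
$$\mathbb P\big(\mathrm{Bin}(k,\delta_1)\le\delta_1k/2\big)\le e^{-\delta_1k/8}.$$
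For small $\varepsilon$, this remains $o(1)$ after conditioning on disjointness. Hence $j_k=0$ with probability at least $1-\zeta-o(1)$.

On this event, Lemma 2.4(1) and Proposition 3.10 give
$$w_0(G)\ge C^{-k}\exp\Big(-C\sum_{j\le k}\log^3(n/j)\Big)\,w_{j_0}(G_0)=e^{-o_\varepsilon(1)n}\,w_{j_0}(G_0).$$
By (3.7) and Lemma 2.4(2), $G$ is minimally rigid and $c_d(G)\ge2^ne^{(\sigma-2\zeta)n}$, provided $\varepsilon$ is small enough.

Since $\zeta$ was arbitrary, a.a.s. $c_d(G)\ge(\theta_d-o(1))^n$. Finally, (1.1) and Lemma 3.7 give $c_d(G)\le2^n\operatorname{Or}(G)\le(\theta_d+o(1))^n$. ∎

*Proof of Theorem 1.2.* By [14], a.a.s. $t=(\lambda/(2d)+o(1))n$. Moreover, $G$ arises from its core by $n-t$ 0-extensions, and given its vertex set the core is uniform among the minimally rigid members of $\mathcal G_t$. Apply Theorem 1.3, and recall that each 0-extension doubles $c_d$. ∎

*Proof of Corollary 1.4.* Call a time *tight* if the core has $t>0$ vertices and $dt-T$ edges. Once the core is non-empty, the quantity $|E|-dt$ of the core grows by at most one per step. Indeed, the new core without the new edge reduces to the old core by deleting vertices of degree at most $d$.

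A.a.s. this quantity is $-\Omega(n)$ at some time when the core is non-empty, and it is positive later [23] (see also [14, Section 2.2]). So tight times exist. There is also $\beta>0$ such that a.a.s. every non-empty core in the process has at least $\beta n$ vertices [20].

At a fixed time, the core is uniform given its vertex set and number of edges. Consider the tight times with $t\ge\beta n$. By Theorem 1.3, the expected number at which the conclusion fails is $o(1)$ times the expected number at which the core is minimally rigid.

The latter expectation is $O(1)$. After each such time, the next edge falls inside the core with probability at least $\beta^2/2$. Once that happens, no later core is minimally rigid. ∎

**Remark 3.14.** The constant $\sigma$ is unchanged if $M_K$ is replaced by $P_K=\sum_OK^{|O|}$, since $d^{-dn}P_{dK}\le M_K\le P_K$. The limit of $\frac1n\log P_K$ is given by the cavity method [19, 26], which leads to the following description.

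Let $\hat D$ be a Poisson($\lambda$) variable conditioned to be at least $d$. Let $e_{\le r}$ be the sum of the elementary symmetric polynomials of degrees $0,\dots,r$. For $z>0$, let $Y_z$ have the limiting law of the recursion
$$Y=\frac{e_{\le d-1}(X_1,\dots,X_{\hat D})}{e_{\le d}(X_1,\dots,X_{\hat D})},\qquad X_i=\frac z{1+zY_i},$$
where the $Y_i$ are independent copies of $Y$. If $Y_z'$ is an independent copy of $Y_z$, then
$$\log\frac{\theta_d}2=d\int_0^\infty\Big(\mathbb E\,\frac{Y_z+Y_z'}{1+z(Y_z+Y_z')}-\frac1{1+z}\Big)\,dz .$$
This formula is not used in our proofs.

## 4 Spherical realisation numbers and PSD matrix completion

Let $c_d^*(G)$ be the realisation number of $G$ on the complex sphere $\{x\in\mathbb C^{d+1}:\|x\|^2=1\}$.

**Corollary 4.1.** *Theorems 1.2 and 1.3 hold with $c_d^*$ in place of $c_d$.*

*Proof.* Dewar and Grasegger [9] proved that $c_d(G)\le c_d^*(G)$, which gives the lower bounds. They also showed that $c_d^*(G)$ is the $(d+1)$-dimensional realisation number of the cone over $G$. So a 0-extension doubles $c_d^*$.

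The sphere is an open subset of a quadric on which the edge equations are bilinear. The proof of Lemma 2.4(3), with the conditions $p_{v_i,l}=0$ for $l>i$, therefore gives $c_d^*(G)\le2^n\operatorname{Or}(G)$. Applying this to the core gives the upper bounds. ∎

*Proof of Theorem 1.5.* A generic partial PSD matrix of rank $d+1$, with known diagonal and underlying graph $G$, has exactly $c_d^*(G)$ complex completions [10, Section 4.2]. Apply Corollary 4.1. ∎

## Appendix A. Proof of Lemma 3.13

We first treat $G$ itself, working in the pairing model [4, 29] with degrees satisfying (2.1).

**Condition (G1).** Fix $s\le\beta n$ and put $x=(s/m)^{1/2}$. A subgraph with $s$ edges corresponds to a set of $2s$ half-edges that are paired among themselves. For a given set, this has probability at most
$$\frac{(2s-1)!!}{(2m-2s)^s}\le2e^{-s}x^{2s}(1-x^2)^{-s}.$$

Give an arbitrary set of half-edges a weight, with a factor $x$ for each half-edge and a further factor $x^2$ for each weak vertex. A vertex that is used contributes at most $x^3$, unless it is thin and exactly two of its half-edges are used. The total weight of all sets is therefore at most
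$$\prod_v\Big(1+\mathbf 1_{\{v\text{ thin}\}}\tbinom{d+1}2x^2+2^{\deg v}x^3\Big)\le\exp\big((\rho+o(1)+O(x))s\big),$$
with $\rho$ as in (3.4).

A set of $2s$ half-edges with at most $b$ weak vertices has weight at least $x^{2s+2b}$. So the expected number of subgraphs with $s$ edges and at most $b$ weak vertices is at most
$$2\exp\big(-(1-\rho-o(1)-O(x))s+b\log(m/s)\big).$$
Take $b=\beta s/\log(n/s)$. Since $\rho<1$, for small $\beta$ this bound is at most $2e^{-(1-\rho)s/2}$. Its sum over $s\ge\ell$ is arbitrarily small when $\ell$ is large.

**Condition (G2).** The expected number of subgraphs of any fixed size with more edges than vertices is $O(1/n)$.

**Condition (G3).** The expected number of paths through $L$ thin vertices is $O(\rho^Ln)$. Non-backtracking walks of this length that repeat a vertex contribute $O(1)$. Take $L$ large and apply Markov's inequality.

**Reduced graphs.** Let $\Gamma$ be obtained from $G$ by reducing some active vertices. It has at least $n/2$ vertices, and no degree has increased, so (2.1) holds with $2C_0$.

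A subgraph $J$ of $\Gamma$ lifts to a subgraph of $G$ by subdividing each new edge with the thin vertex that created it. The lift has at most twice as many edges as $J$. It has the same weak vertices, and the same difference between its numbers of edges and vertices. Non-backtracking walks through thin vertices lift in the same way.

Hence $\Gamma$ inherits (G1)–(G3) from $G$, after changing the constants by bounded factors that do not depend on $\varepsilon$. ∎
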